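\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{Weighted cycles and traces of complexes of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of the Hodge conjecture with ample coefficients. On a
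projective manifold defined over $\Qb$, every Dolbeault class of bidegree
$(p,p)$ with values in an ample line bundle is represented by an algebraic
cycle whose multiplicities are weakly holomorphic sections of the bundle. On
an arbitrary complex projective manifold we determine exactly which classes
are so represented. As applications we represent ordinary cohomology classes
by cycles with multiplicities of arbitrarily slow growth, we compute the
kernel of the action of Hochschild cohomology on complexes of vector bundles,
and we obtain a Belyi-type theorem in all dimensions $\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$. By the
\emph{Poincar\'e-Lelong formula}, the first Chern class of a line bundle on
$X$ is the class of a divisor. This is the step in the Lefschetz theorem on
$(1,1)$-classes that turns a cohomology class into a cycle. L\"ark\"ang and
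Wulcan, \cite{LW}, found a formula of this kind in every codimension $p>0$.
If $(E,\varphi)$ is a hermitian complex of vector bundles whose nonzero
homology sheaves have pure codimension $p$, and $R$ is its residue current
from \cite{AW}, then
\begin{equation}\label{eq:LW}
\frac{1}{(2\pi i)^pp!}\sum_\ell(-1)^\ell
\tr D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}
=\sum_\ell(-1)^\ell[\mathcal H_\ell(E)].
\end{equation}
Both sides represent the class $\ch_p(E)$. Conversely, one would like to know
which cohomology classes are obtained from complexes in this way. For
\eqref{eq:LW} as it stands, this is the problem addressed by the Hodge
conjecture.

In this article we solve the corresponding problem when a morphism
$E\to E\otimes L$, where $L$ is an ample line bundle, is inserted in the
trace. The multiplicities of the cycle then become sections of $L$. A
\emph{weighted cycle} of codimension $p$ with values in $L$ is a finite sum
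\begin{equation}\label{eq:weighted}
\sum_i\lambda_i[Z_i],
\end{equation}
where $Z_i\subset X$ is an irreducible subvariety of codimension $p$ and
$\lambda_i$ is a weakly holomorphic section of $L$ on $Z_i$, i.e., a
holomorphic section on the normalization of $Z_i$. Each term is the
push-forward of a holomorphic section on a resolution of $Z_i$. Thus
\eqref{eq:weighted} is a $\dbar$-closed current, and it has a class in
$H^{p,p}(X,L)$. Here $H^{p,q}(X,V)=H^q(X,\Omega^p_X\otimes V)$ for a vector
bundle $V$.

There is an arithmetic restriction on these classes. Let $\Omega^p_{X/\Q}$ be
the sheaf of algebraic $p$-forms relative to $\Q$. We say that a class is
\emph{absolute} if it belongs to
\[
H^{p,q}_\abs(X,V):=\operatorname{im}\big(H^q(X,\Omega^p_{X/\Q}\otimes V)
\to H^{p,q}(X,V)\big).
\]
If $X$ is defined over $\Qb$, then all classes are absolute, see
Section~\ref{ssect:abs}. Our main result says that there is no other
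restriction.

\begin{thm}\label{thm:main}
Let $L$ be an ample line bundle on a projective manifold $X$. A class in
$H^{p,p}(X,L)$ is the class of a weighted cycle if and only if it is
absolute. In particular, if $X$ is defined over $\Qb$, then every class in
$H^{p,p}(X,L)$ is the class of a weighted cycle.
\end{thm}

By Serre duality, the last statement means that a class in
$H^{q,q}(X,L^{-1})$ is zero as soon as its pull-back to a resolution of each
$q$-dimensional subvariety is zero. The field of definition does matter. For
a smooth surface of degree $\geq5$ in $\mathbb P^3$, weighted cycles give all
of $H^{1,1}(X,K_X)\neq0$ if the coefficients of the equation are algebraic,
and only the zero class if they are algebraically independent, see
Example~\ref{ex:surface}.

The group $H^{p,p}(X,L)$ vanishes if $2p>n$, and also if $p>0$ and $L$ is
sufficiently positive. Since there is no lower bound on the positivity of $L$
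in Theorem~\ref{thm:main}, we can apply it to roots of a given bundle and
reach ordinary cohomology.

\begin{cor}\label{cor:slow}
Assume that $X$ and a smooth ample divisor $D=\{s=0\}$ are defined over
$\Qb$. Let $\xi\in H^p(X,\Omega^p_X(\log D))$ and $\epsilon>0$. Then there are
finitely many subvarieties $Z_i\not\subset D$ of codimension $p$, and weakly
holomorphic functions $\lambda_i=O(|s|^{-\epsilon})$ on $Z_i\setminus D$, such
that $\sum\lambda_i[Z_i]$ represents $\xi$. That is,
\[
\int_X\xi\wedge\eta=\sum_i\int_{Z_i}\lambda_i\eta
\]
for all smooth $\dbar$-closed $(0,n-p)$-forms $\eta$ with values in
$\Omega^{n-p}_X(\log D)(-D)$.
\end{cor}

If $n=2p$, then $H^p(X,\Omega^p_X(\log D))$ contains the primitive part of
$H^{p,p}(X)$. Bounded weights are constant, so the Hodge conjecture predicts
that one can take $\epsilon=0$ for rational classes. Our method does not use
rationality and does not reach this case; for general $\xi$ the statement
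with $\epsilon=0$ is false.

Theorem~\ref{thm:main} is proved in Section~\ref{sect:main} by constructing
vector bundles with twisted endomorphisms. More generally, let $E$ be a
bounded complex of vector bundles with Atiyah class $\at(E)$, let $V$ be a
vector bundle, and let $\alpha\in\Ext^j(E,E\otimes V)$. Put
\[
\tau_p(\alpha)=\frac1{p!}\tr\big(\at(E)^p\alpha\big)\in H^{p,p+j}(X,V),
\qquad \tau(\alpha)=\sum_p\tau_p(\alpha).
\]
This is the semiregularity map of Buchweitz and Flenner, \cite{BF1}, also
known as the boundary-bulk map, cf.\ \cite{KP}. For the identity of $E$ it
gives $\ch(E)$. Let $T^j(X,V)$ be the set of all $\tau(\alpha)$, as $E$ and
$\alpha$ vary.

\begin{thm}\label{thm:traces}
Let $V$ be a vector bundle on a projective manifold $X$. If $j<0$, then
$T^j(X,V)=0$. If $j>0$, or if $j=0$ and $V$ is an ample line bundle, then
\[
T^j(X,V)=\bigoplus_pH^{p,p+j}_\abs(X,V),
\]
and each element is obtained from a single vector bundle $E$.
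\end{thm}

For $V=K_X$ this has a dual formulation. A class $\beta$ in the Hochschild
cohomology $HH^k(X)=\bigoplus_pH^{k-p}(X,\Lambda^pT_X)$ acts on each complex
$E$ by
\[
\beta_E=\beta\lrcorner\exp\at(E)\in\Ext^k(E,E),
\]
see \cite{BF2}. This is the \emph{characteristic morphism}, and for $k=2$ it
gives the obstruction to deforming $E$ in the direction $\beta$, see
\cite{Low}. Its kernel
\[
N^k=\{\beta\in HH^k(X):\beta_E=0\text{ for all }E\}
\]
can be nonzero already for an elliptic curve, \cite[Example~5.15]{Huy}.

\begin{cor}\label{cor:HH}
If $k>n$, then $N^k=HH^k(X)$. If $k<n$, or if $k=n$ and $K_X$ is ample, then
$N^k$ is the annihilator of $\bigoplus_pH^{p,p+n-k}_\abs(X,K_X)$ under Serre
duality. If in addition $X$ is defined over $\Qb$, then there is a vector
bundle $E$ such that $HH^k(X)\to\Ext^k(E,E)$ is injective.
\end{cor}

\begin{cor}\label{cor:belyi}
Assume that $n\geq3$, or that $n=2$ and $K_X$ is ample. Then $X$ is defined
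over $\Qb$ if and only if it carries a vector bundle that extends to no
nontrivial first-order deformation of $X$.
\end{cor}

Corollary~\ref{cor:belyi} is an analogue of Belyi's theorem on curves,
\cite{Bel}. Other analogues, in terms of branched covers and pencils, are due
to Paranjape, \cite{Par}, and Gonz\'alez-Diez, \cite{GD}.

Our main tool is the comparison of algebraic $K$-theory with cyclic homology
by Corti\~nas, Haesemeyer, Schlichting, and Weibel, \cite{CHSW,CHW}. Using it,
Corti\~nas, Haesemeyer, Walker, and Weibel, \cite{CHWW1,CHWW2}, showed that
the groups $H^p(X,\Omega^p_{X/\Q}\otimes L^m)$ occur in $K_0$ of the affine
cone over $X$. We use that these classes die in the local ring at the vertex.
We then convert the resulting elements of $K_1$ into endomorphisms, by a
twisted form of an argument of Grayson, \cite{Gra}. The case $j>0$ of
Theorem~\ref{thm:traces} is easier. It rests on Goodwillie's theorem,
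\cite{Goo}, and for $j=1$ it is essentially the known description of the
formal tangent space of $K_0(X)$. See Green and Griffiths, \cite{GG}, who
emphasized the role of absolute differentials, and also \cite{BEK,Pri}.

Two other ways of representing classes by cycles should be mentioned. Khesin,
Rosly, and Thomas, \cite{KRT}, and Gorchinskiy and Rosly, \cite{GR},
represent classes of bidegree $(n,q)$ by subvarieties that carry logarithmic
forms of top degree. Cornalba and Griffiths, \cite{CG}, study cycles on
$X\setminus D$ that have constant multiplicities but transcendental support.
In Corollary~\ref{cor:slow} the supports are algebraic, and the growth is in
the multiplicities.

In Section~\ref{sect:nonample} we discuss line bundles that are not ample. In
particular, we compute $N^n$ when $K_X$ is trivial or negative.

\section{Preliminaries}

We suppress signs and powers of $2\pi i$ that depend only on the degrees
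involved. This is harmless, since the spaces that occur in our descriptions
are direct sums of their components of fixed bidegree. By GAGA we identify
algebraic and analytic coherent sheaves on $X$. Absolute forms and $K$-groups
are always algebraic.

\subsection{Absolute forms}\label{ssect:abs}
There is a locally split exact sequence
\begin{equation}\label{eq:abs}
0\to\Omega^1_{\C/\Q}\otimes_\C\Ok_X\to\Omega^1_{X/\Q}\to\Omega^1_X\to0.
\end{equation}
Hence $\Omega^p_{X/\Q}$ has a finite filtration with quotients
$\Omega^a_{\C/\Q}\otimes_\C\Omega^{p-a}_X$. A model of $X$ over $\Qb$ gives a
global splitting of \eqref{eq:abs}, and then all classes are absolute.

A derivation $\delta$ of $\C$ is a linear form on $\Omega^1_{\C/\Q}$. The
push-out of \eqref{eq:abs} along $\delta$ defines the Kodaira-Spencer class
$\kappa(\delta)\in H^1(X,T_X)$. The long exact sequence of \eqref{eq:abs}
shows that
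\begin{equation}\label{eq:KS}
H^{1,q}_\abs(X,V)=\{\xi\in H^{1,q}(X,V):
\kappa(\delta)\lrcorner\xi=0\text{ for all }\delta\}.
\end{equation}

\subsection{Traces and weighted cycles}\label{ssect:traces}
We use the following standard properties of Atiyah classes and traces, see
\cite[Chapters~IV and V]{Ill} and \cite{BF1}.

First, $\tau(\alpha)$ is linear in $\alpha$ and additive for direct sums. So
$T^j(X,V)$ is a vector space, as is the subset obtained from vector bundles.
Moreover, $\tau$ commutes with pull-backs and with morphisms $V\to V'[i]$ in
the derived category.

Second, $\at(E)$ is the image of the Atiyah class of $E$ relative to $\Q$.
Therefore
\begin{equation}\label{eq:tauabs}
\tau_p(\alpha)\in H^{p,p+j}_\abs(X,V).
\end{equation}

Third, suppose that $E$ has a finite filtration and that $\alpha$ lifts to
the filtered derived category, where $E\otimes V[j]$ has the filtration
induced from $E$. The Atiyah class, being functorial, lifts as well. By the
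additivity of traces, \cite[V.3.7]{Ill},
\begin{equation}\label{eq:additive}
\tau(\alpha)=\sum_m\tau(\operatorname{gr}_m\alpha).
\end{equation}
Here, and below, a coherent sheaf is identified with a locally free
resolution.

The next lemma is a cohomological version of \eqref{eq:LW} with weights.

\begin{lma}\label{lma:PL}
Let $L$ be a line bundle, let $\nu:\widetilde Z\to X$ be the normalization of
an irreducible subvariety $Z$ of codimension $p$, and let
$\lambda\in H^0(\widetilde Z,\nu^*L)$. Put $\mathcal F=\nu_*\Ok_{\widetilde Z}$
and let $\alpha:\mathcal F\to\mathcal F\otimes L$ be multiplication by
$\lambda$. Then $\tau_p(\alpha)$ is the class of $\lambda[Z]$.
\end{lma}

\begin{proof}
We work in the analytic topology. Since $\mathcal F$ has support on $Z$, the
trace factors through cohomology with support on $Z$. So $\tau_p(\alpha)$
comes from a class in $H^p_Z(X,\Omega^p_X\otimes L)$, and so does the class of
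the current $\lambda[Z]$.

The local cohomology sheaves of a vector bundle along a subvariety vanish in
degrees less than the codimension. Applying this to $Z_{\rm sing}$ and to $Z$,
we see that it suffices to compare the two classes locally at the regular
points of $Z$. There $\mathcal F=\Ok_Z$, and $\lambda$ extends to a local
section of $L$ that can be moved out of the trace. What remains is the
equality $\ch_p(\Ok_Z)=[Z]$ in local cohomology. This is the classical
computation with a Koszul complex, see \cite{ALJ} and \cite[Section~2.3]{LW}.
\end{proof}

In the other direction we have a splitting principle.

\begin{lma}\label{lma:split}
Let $L$ be a line bundle, $E$ a vector bundle, and $\alpha:E\to E\otimes L$ a
morphism. There is a generically finite surjective map $\pi:X_1\to X$ from a
projective manifold such that $\pi^*E$ has an $\alpha$-invariant filtration
whose quotients are line bundles $M_i$. If $\alpha$ acts on $M_i$ by
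$\lambda_i\in H^0(X_1,\pi^*L)$, then
\begin{equation}\label{eq:split}
\pi^*\tau(\alpha)=\sum_i\lambda_ie^{c_1(M_i)}.
\end{equation}
Each $\tau_p(\alpha)$ is the class of a weighted cycle.
\end{lma}

\begin{proof}
The $\alpha$-invariant complete flags form a closed subvariety of the flag
bundle of $E$. It maps onto $X$, since every complex matrix can be
triangularized. Choose in it an irreducible subvariety that is generically
finite and surjective over $X$, and let $X_1$ be a resolution. Then
\eqref{eq:split} follows from \eqref{eq:additive}.

On $H^{p,p}(X,L)$ we have $\pi_*\pi^*=\deg\pi$. Each $c_1(M_i)^p$ is the class
of an algebraic cycle on $X_1$. Hence $\tau_p(\alpha)$ is represented by a
linear combination of currents $\pi_*(\lambda_i[W])$, where $W\subset X_1$ is
irreducible of codimension $p$. Such a current is zero if
$\dim\pi(W)<\dim W$. Otherwise it equals $\lambda[\pi(W)]$, where $\lambda$ is
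the sum of the values of $\lambda_i$ over the generic fibers of
$W\to\pi(W)$. This section is bounded, and holomorphic on a Zariski open set.
Thus it is weakly holomorphic.
\end{proof}

\subsection{The Chern character and cdh descent}\label{ssect:cdh}
In this subsection, $S$ is a separated scheme essentially of finite type over
$\C$. We write $HH_i(S)$ and $HN_i(S)$ for its Hochschild and negative cyclic
homology \emph{relative to $\Q$}. There are natural maps
\[
HH_{i-1}(S)\xrightarrow{B}HN_i(S)\xrightarrow{h}HH_i(S)\xrightarrow{\mu}
\bigoplus_pH^{p-i}(S,\Omega^p_{S/\Q}),
\]
all induced by maps of presheaves of complexes, and
\begin{equation}\label{eq:Bd}
\mu hB=d\mu.
\end{equation}
If $S$ is regular, then $\mu$ is an isomorphism, which we treat as an
identification. See \cite{Lod,Wei}.

Let $c:K_i(S)\to HN_i(S)$ be the Goodwillie-Jones Chern character, so that
$hc$ is the Dennis trace, and put $\ch=\mu hc$. This map is natural and
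multiplicative, and $\ch(f)=d\log f$ for a unit $f$. For a vector bundle
$\mathcal E$ on a quasi-projective scheme,
\begin{equation}\label{eq:chat}
\ch(\mathcal E)=\tr\exp\at(\mathcal E).
\end{equation}
See \cite[Chapter~8]{Lod} and \cite{Wei,BGT}. Note that \eqref{eq:chat} for a
singular scheme follows from the smooth case, since $\mathcal E$ is a
pull-back from the product of a Grassmannian and a projective space.

Let $HH^\cdh$ and $HN^\cdh$ denote the hypercohomology of $HH$ and $HN$ in the
cdh topology. The maps $B$ and $h$ extend to these theories, which do not
change when $S$ is replaced by its reduction. If $\rho:Y\to S$ is proper and
an isomorphism outside a closed subset $Z\subset S$, there is a
Mayer-Vietoris sequence
\begin{equation}\label{eq:MV}
HH_i^\cdh(S)\to HH_i^\cdh(Y)\oplus HH_i^\cdh(Z)\to HH_i^\cdh(\rho^{-1}Z).
\end{equation}
By Haesemeyer's theorem, \cite{Hae}, the cdh hypercohomology of $K$-theory is
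homotopy $K$-theory $KH$. Thus $c$ extends to a natural map
$KH_i(S)\to HN^\cdh_i(S)$, which we also call $c$.

We need the following result, see \cite{CHSW}, \cite[Theorems~1.6 and
2.4]{CHW}, and the account in \cite[Sections~2--4]{CHWW1}.

\begin{thm}\label{thm:cdh}
The square formed by $K(S)\to KH(S)$, $HN(S)\to HN^\cdh(S)$, and the Chern
characters is homotopy cartesian. In particular there is a long exact sequence
\[
\cdots\to K_i(S)\to KH_i(S)\oplus HN_i(S)\to HN_i^\cdh(S)\to K_{i-1}(S)\to\cdots.
\]
If $S$ is regular, then $K_i(S)=KH_i(S)$ and $HH_i(S)=HH^\cdh_i(S)$.
\end{thm}

\subsection{Forms on a total space}\label{ssect:total}
Let $V$ be a vector bundle on $X$ and let $q:Y\to X$ be the total space of
$V^*$. We identify $X$ with the zero section. A local section $v$ of $V$ gives
a function $\hat v$ on $Y$ that is linear on the fibers. The map
$\omega\otimes v\mapsto\hat v\,q^*\omega$ sends a class
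$\xi\in H^r(X,\Omega^p_{X/\Q}\otimes V)$ to a class
$\hat\xi\in H^r(Y,\Omega^p_{Y/\Q})$, whose pull-back to $X$ is zero.

The restriction of the sheaf $\Omega^1_{Y/\Q}$ to $X$ is canonically
$\Omega^1_{X/\Q}\oplus V$. Taking the part of degree one in $V$, and then
passing to forms relative to $\C$, we get maps
\[
\theta:H^r(Y,\Omega^{p+1}_{Y/\Q})\to H^{p,r}(X,V).
\]
They depend only on the restriction to the first infinitesimal neighborhood
$X_V=\Spec(\Ok_X\oplus V)$ of $X$. We therefore use $\theta$ also for classes
on $X_V$, on open neighborhoods of $X$, and on limits of these. It commutes
with base change along $X_1\to X$. Since
$d(\hat v\,q^*\omega)=d\hat v\wedge q^*\omega+\hat v\,q^*d\omega$, we have
\begin{equation}\label{eq:theta}
\theta\circ q^*=0,\qquad\theta(d\hat\xi)=\xi_\C,
\end{equation}
where $\xi_\C$ is the image of $\xi$ in $H^{p,r}(X,V)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

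In this section $L$ is ample and $q:Y\to X$ is the total space of $L^*$. Let
\[
A=\Ok(Y)=\bigoplus_{m\geq0}H^0(X,L^m),\qquad S=\Spec A,
\]
and let $o\in S$ be the vertex. By ampleness, $A$ is finitely generated and
the natural map $\rho:Y\to S$ is proper. It contracts $X$ to $o$ and maps
$Y\setminus X$ isomorphically onto $S\setminus\{o\}$, see
\cite[Section~8.8]{EGA}.

Let $S'=\Spec\Ok_{S,o}$ and $Y'=Y\times_SS'$. Then $Y'$ is regular. It is the
limit of the open sets $Y_f=\{f\neq0\}$, where
\begin{equation}\label{eq:f}
f=1+f_1+\cdots+f_m,\qquad f_i\in H^0(X,L^i).
\end{equation}
In particular, $K_1(Y')$ is the direct limit of the groups $K_1(Y_f)$.

We will describe the image of
\[
\theta\ch:K_1(Y')\to\bigoplus_pH^{p,p}(X,L)
\]
in two ways. We first show that it contains all absolute classes, up to their
components of bidegree $(0,0)$.

\begin{prop}\label{prop:lift}
Let $\xi\in\bigoplus_pH^p(X,\Omega^p_{X/\Q}\otimes L)$. Then there are
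$x\in K_1(Y')$ and $\lambda\in H^0(X,L)$ such that
$\xi_\C=\theta\ch(x)+\lambda$.
\end{prop}

\begin{proof}
The class $\hat\xi\in HH_0(Y)$ restricts to zero on $X$. By \eqref{eq:MV} with
$Z=\{o\}$, and since $X$ and $Y$ are smooth, there is
$\xi'\in HH_0^\cdh(S)$ with $\rho^*\xi'=\hat\xi$. We restrict $\xi'$ to $S'$.

Since $S'$ is local, $K_0(S')=\mathbb Z$. This group injects into $KH_0(S')$,
as one sees by restricting to $o$. By Theorem~\ref{thm:cdh}, the map
\[
KH_1(S')\oplus HN_1(S')\to HN_1^\cdh(S')
\]
is therefore surjective. Hence
\begin{equation}\label{eq:lift}
B\xi'=c(x')+y\quad\text{in }HN_1^\cdh(S')
\end{equation}
for some $x'\in KH_1(S')$ and $y\in HN_1(S')$.

Let $x$ be the pull-back of $x'$ to $KH_1(Y')=K_1(Y')$. We apply $h$ to
\eqref{eq:lift} and pull back to $Y'$, where $HH_1^\cdh(Y')=HH_1(Y')$. In view
of \eqref{eq:Bd}, we get
\[
d\hat\xi=\ch(x)+\rho^*\mu h(y)\quad\text{in }
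\bigoplus_pH^p(Y',\Omega^{p+1}_{Y'/\Q}).
\]
Since $S'$ is affine, $\mu h(y)$ has only the component with $p=0$. Thus
$\lambda:=\theta(\rho^*\mu h(y))$ belongs to $H^0(X,L)$. Now apply $\theta$
and use \eqref{eq:theta}.
\end{proof}

Next we find generators of $K_1(Y_f)$. A morphism $\alpha:E\to E\otimes L$,
where $E$ is a vector bundle on $X$, gives an endomorphism $\hat\alpha$ of
$q^*E$ that is linear along the fibers of $Y$. If $1-\hat\alpha$ is invertible
on $Y_f$, it has a class $[1-\hat\alpha]\in K_1(Y_f)$.

\begin{lma}\label{lma:gen}
Let $f$ be as in \eqref{eq:f}. Then $K_1(Y_f)$ is generated by $q^*K_1(X)$ and
the classes $[1-\hat\alpha]$.
\end{lma}

\begin{proof}
Let $W\subset Y$ be the subscheme $\{f=0\}$, and write $G_0$ for the
Grothendieck group of coherent sheaves. By Quillen's localization and homotopy
theorems, \cite{Qui}, there is an exact sequence
\[
K_1(X)\xrightarrow{q^*}K_1(Y_f)\xrightarrow{\partial}G_0(W).
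\]
It is enough to show that the classes $\partial[1-\hat\alpha]$ generate
$G_0(W)$. Up to sign, $\partial[1-\hat\alpha]$ is the class of the cokernel of
$1-\hat\alpha$ on $Y$.

Let $t$ be the tautological section on the total space of $L$, and let
$\Sigma$ be the subscheme of this total space defined by
\begin{equation}\label{eq:spectral}
t^m+f_1t^{m-1}+\cdots+f_m=0.
\end{equation}
It is finite and flat over $X$. Inversion in the fibers, $v=1/t$, identifies
the complements of the zero sections in $L$ and $L^*$. It identifies
$\Sigma\cap\{t\neq0\}$ with $W$. Hence the restriction map
$G_0(\Sigma)\to G_0(W)$ is surjective.

A coherent sheaf on $\Sigma$ is the same thing as a coherent sheaf $E$ on $X$
with a morphism $\alpha:E\to E\otimes L$ that satisfies \eqref{eq:spectral}.
It is a quotient of $\Ok_\Sigma\otimes_{\Ok_X}F$ for some vector bundle $F$ on
$X$, and this sheaf is locally free over $X$. We repeat this with the kernel.
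Since $X$ is smooth, after $n$ steps the kernel is locally free over $X$. So
$G_0(\Sigma)$ is generated by pairs $(E,\alpha)$ in which $E$ is a vector
bundle.

For such a pair, the cokernel of $1-\hat\alpha$ is given in a local
trivialization of $L$ by
\[
E[v]/(1-v\alpha)E[v]=E[\alpha^{-1}].
\]
These identifications do not depend on the trivialization. Thus the cokernel
is the restriction of $(E,\alpha)$ to $\Sigma\cap\{t\neq0\}=W$. In particular
$1-\hat\alpha$ is invertible on $Y_f$, and these cokernels generate $G_0(W)$.
\end{proof}

\begin{lma}\label{lma:value}
If $1-\hat\alpha$ is invertible on $Y_f$, then
$\theta\ch[1-\hat\alpha]=-\tau(\alpha)$.
\end{lma}

\begin{proof}
Take $\pi:X_1\to X$, $M_i$, and $\lambda_i$ as in Lemma~\ref{lma:split}. The
functions $1-\hat\lambda_i$ are units on $Y_f\times_XX_1$, since their product
is the pull-back of $\det(1-\hat\alpha)$. Classes of automorphisms are additive
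in exact sequences, so
\[
\pi^*[1-\hat\alpha]=\sum_i[q^*M_i]\cdot[1-\hat\lambda_i].
\]
By multiplicativity,
\[
\pi^*\ch[1-\hat\alpha]=\sum_iq^*e^{c_1(M_i)}\wedge d\log(1-\hat\lambda_i).
\]
Along the zero section, $d\log(1-\hat\lambda_i)=-d\hat\lambda_i$. Thus, by
\eqref{eq:split},
\[
\pi^*\theta\ch[1-\hat\alpha]=-\sum_i\lambda_ie^{c_1(M_i)}=-\pi^*\tau(\alpha).
\]
The lemma follows, since $\pi_*\pi^*=\deg\pi$.
\end{proof}

\begin{prop}\label{prop:bundle}
Every element of $\bigoplus_pH^{p,p}_\abs(X,L)$ equals $\tau(\alpha)$ for some
vector bundle $E$ and some $\alpha:E\to E\otimes L$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lift}, the element is $\theta\ch(x)+\lambda$, and we
may assume that $x\in K_1(Y_f)$ for some $f$. By \eqref{eq:theta}, $\theta\ch$
vanishes on $q^*K_1(X)$. Lemmas~\ref{lma:gen} and~\ref{lma:value} now give
$\theta\ch(x)=\sum_im_i\tau(\alpha_i)$, with integers $m_i$ and morphisms
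$\alpha_i:E_i\to E_i\otimes L$ of vector bundles. Take
$E=\Ok_X\oplus\bigoplus_iE_i$ and
$\alpha=\lambda\oplus\bigoplus_im_i\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class of a weighted cycle is absolute by Lemma~\ref{lma:PL} and
\eqref{eq:tauabs}. Conversely, by Proposition~\ref{prop:bundle} an absolute
class is $\tau_p(\alpha)$ for a morphism $\alpha:E\to E\otimes L$ of vector
bundles. By Lemma~\ref{lma:split} it is the class of a weighted cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:traces}}

All traces are absolute by \eqref{eq:tauabs}, so the case $j=0$ follows from
Proposition~\ref{prop:bundle}. We treat the other degrees in turn.

\subsection{The case $j<0$}\label{ssect:negative}
Index $E$ cohomologically, and let $E_{\leq m}$ be its canonical truncations.
Truncation is functorial, and for $j\leq0$ we have
\[
(E\otimes V[j])_{\leq m}=E_{\leq m+j}\otimes V[j]\subset E_{\leq m}\otimes V[j].
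\]
Hence $\alpha:E\to E\otimes V[j]$ lifts to the filtered derived category. If
$j<0$, the lift strictly lowers the filtration, and $\tau(\alpha)=0$ by
\eqref{eq:additive}. For later use we note that for $j=0$ the same argument
gives
\begin{equation}\label{eq:homology}
\tau(\alpha)=\sum_m(-1)^m\tau(\mathcal H^m(\alpha)).
\end{equation}

\subsection{The case $j=1$}
We use the notation of Section~\ref{ssect:total}. Let
$\xi\in\bigoplus_pH^{p+1}(X,\Omega^p_{X/\Q}\otimes V)$. Then
$\hat\xi\in HH_{-1}(Y)$, and we let $z\in HN_0(X_V)$ be the restriction of
$B\hat\xi$. It restricts to zero on $X$. Since $X$ is the reduction of $X_V$,
the image of $z$ in $HN_0^\cdh(X_V)$ is zero. By Theorem~\ref{thm:cdh}, there
is $x\in K_0(X_V)$ with $c(x)=z$. By \eqref{eq:Bd} and \eqref{eq:theta},
\[
\theta\ch(x)=\theta(d\hat\xi)=\xi_\C.
\]

The scheme $X_V$ is projective, so $x$ is a difference of classes of vector
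bundles. Let $\mathcal E$ be a vector bundle on $X_V$ and put
$E=\mathcal E|_X$. The image of $\at(\mathcal E)$ in
$H^1(X,\End E\otimes(\Omega^1_X\oplus V))$ has the form $\at(E)+\alpha$, with
$\alpha\in\Ext^1(E,E\otimes V)$. By \eqref{eq:chat}, $\theta\ch(\mathcal E)$ is
the part of $\tr\exp(\at(E)+\alpha)$ that is linear in $\alpha$. Since the
trace is cyclic, this part is $\tau(\alpha)$. Thus
$\xi_\C=\tau(\alpha_1)-\tau(\alpha_2)=\tau(\alpha_1\oplus(-\alpha_2))$ for two
such classes $\alpha_1,\alpha_2$.

\subsection{The case $j>1$}
We argue by induction over $j$, for all $V$ at once. Choose a very ample line
bundle $M$ such that $H^{p,r}(X,V\otimes M)=0$ for all $p$ and all $r>0$. A
basis of $H^0(X,M)$ gives an exact sequence of vector bundles
\[
0\to V\to V_0\to V_1\to0,
\]
where $V_0$ is a direct sum of copies of $V\otimes M$. By the filtration in
Section~\ref{ssect:abs}, the sheaves $\Omega^p_{X/\Q}\otimes V_0$ have no
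higher cohomology. Therefore the extension class $e:V_1\to V[1]$ induces
surjections
\[
H^{p,p+j-1}_\abs(X,V_1)\to H^{p,p+j}_\abs(X,V).
\]
By the induction hypothesis, an element of $\bigoplus_pH^{p,p+j}_\abs(X,V)$ is
thus of the form $e\tau(\alpha)=\tau(e\alpha)$, where $E$ is a vector bundle
and $\alpha\in\Ext^{j-1}(E,E\otimes V_1)$. This completes the proof of
Theorem~\ref{thm:traces}.\qed

\section{Slowly growing weights and deformations}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Choose an integer $m\geq\max(3,1/\epsilon)$. By Kawamata's covering lemma,
\cite[Proposition~4.1.12]{Laz}, there is a finite surjective map
$\pi:X_1\to X$ of projective manifolds over $\Qb$ such that $\pi^*D=mD_1$,
where $D_1$ is smooth. The bundle $L=\Ok(D_1)$ is ample. Pull-back of forms
gives maps
\[
\pi^*\Omega^p_X(\log D)\to\Omega^p_{X_1}\otimes L,\qquad
\pi^*\big(\Omega^{n-p}_X(\log D)(-D)\big)\to\Omega^{n-p}_{X_1}(-(m-1)D_1).
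\]
So $\pi^*\xi$ defines a class in $H^{p,p}(X_1,L)$. By Theorem~\ref{thm:main},
it is represented by a weighted cycle $\sum\lambda_i'[Z_i']$. Also, $\pi^*\eta$
is a smooth $\dbar$-closed form with values in $L^{-1}$, and as such it
vanishes at all points of $D_1$, since $m\geq3$. Therefore
\[
\deg\pi\int_X\xi\wedge\eta=\int_{X_1}\pi^*\xi\wedge\pi^*\eta
=\sum_{Z_i'\not\subset D_1}\int_{Z_i'}\lambda_i'\pi^*\eta.
\]
On $Z_i'\setminus D_1$ we may regard $\lambda_i'$ as a function, and it is
$O(|\pi^*s|^{-1/m})$. Let $Z_i=\pi(Z_i')$, and let $\lambda_i$ be the trace of
$\lambda_i'/\deg\pi$ along $Z_i'\to Z_i$. These have the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HH}]
By Serre duality, $\beta_E=0$ if and only if
\[
\int_X\tr(\beta_E\alpha)=\int_X\beta\lrcorner\tau(\alpha)
\]
vanishes for all $\alpha\in\Ext^{n-k}(E,E\otimes K_X)$. The right-hand side is
the Serre pairing of $\beta$ with
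$\tau(\alpha)\in\bigoplus_pH^{p,p+n-k}(X,K_X)$. Hence
\begin{equation}\label{eq:N}
N^k=T^{n-k}(X,K_X)^\perp,
\end{equation}
and the first two statements follow from Theorem~\ref{thm:traces}. If $X$ is
defined over $\Qb$, the dual of $HH^k(X)$ has a basis of traces
$\tau(\alpha_i)$ that come from vector bundles $E_i$. Take
$E=\bigoplus_iE_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:belyi}]
A vector bundle $E$ extends to the first-order deformation given by
$\beta\in H^1(X,T_X)\subset HH^2(X)$ if and only if $\beta_E=0$, see
\cite[IV.3.1]{Ill}. If $X$ is defined over $\Qb$, the desired bundle therefore
exists by Corollary~\ref{cor:HH}.

Conversely, assume that there is such a bundle. By \eqref{eq:KS} and
Corollary~\ref{cor:HH}, all classes $\kappa(\delta)$ belong to $N^2$, and so
they vanish. Write $X$ as the base change to $\C$ of the generic fiber of a
smooth projective family $\mathcal X\to U$. Here $U$ is a smooth irreducible
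variety over $\Qb$ whose function field $F$ is a subfield of $\C$. Every
derivation of $F$ extends to $\C$, so the Kodaira-Spencer map of the family
vanishes at the generic point. After shrinking $U$, there is thus a frame of
$T_U$ that lifts to vector fields on $\mathcal X$. Their flows show that nearby
fibers over $U(\C)$ are isomorphic. Since $U(\C)$ is connected, $X$ is
isomorphic to the fiber over a point of $U(\Qb)$.
\end{proof}

For surfaces one can use curves instead of vector bundles.

\begin{ex}\label{ex:surface}
Let $X$ be a surface with $K_X$ ample. Then
$H^1(X,T_X)=H^{1,1}(X,K_X^{-1})$ is dual to $H^{1,1}(X,K_X)$. Let
$\nu:\widetilde Z\to X$ be the normalization of a curve, and assume that the
map $\nu$ can be deformed along with the first-order deformation $\beta$ of
$X$. Then $\nu^*\beta\in H^1(\widetilde Z,\nu^*T_X)$ comes from
$H^1(\widetilde Z,T_{\widetilde Z})$. The composition
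\[
T_{\widetilde Z}\to\nu^*T_X=\nu^*(\Omega^1_X\otimes K_X^{-1})
\to\Omega^1_{\widetilde Z}\otimes\nu^*K_X^{-1}
\]
is zero, so $\beta$ annihilates all classes $\lambda[Z]$. If $X$ is defined
over $\Qb$, Theorem~\ref{thm:main} thus gives finitely many maps from smooth
curves to $X$ that cannot all be deformed along with any $\beta\neq0$.

Now let $X\subset\mathbb P^3$ be smooth of degree $d\geq5$. Then $H^1(X,T_X)$
has dimension $\binom{d+3}{3}-16$, and all its elements arise by varying the
equation. If the coefficients are algebraically independent, every such
variation is given by a derivation of $\C$, so $\kappa$ is surjective. By
\eqref{eq:KS}, every weighted cycle then has class zero in $H^{1,1}(X,K_X)$.
\end{ex}

\section{Non-ample line bundles}\label{sect:nonample}

Ampleness is needed in Theorem~\ref{thm:traces} only for $j=0$. In that degree
the answer depends on the sign of the line bundle.

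\begin{prop}\label{prop:nonample}
The space $T^0(X,\Ok_X)$ is the complex span of the classes of algebraic
cycles. If $L^{-1}$ is ample, then $T^0(X,L)=H^{n,n}(X,L)$.
\end{prop}

\begin{proof}
By \eqref{eq:homology}, it suffices to consider coherent sheaves $E$. If
$L=\Ok_X$, then $\alpha$ belongs to a finite-dimensional algebra. So $E$ has a
finite invariant filtration such that $\alpha$ is a scalar on each quotient.
By \eqref{eq:additive}, $T^0(X,\Ok_X)$ is the span of the Chern characters of
coherent sheaves. This is the span of the algebraic classes.

Assume that $L^{-1}$ is ample. The pair $(E,\alpha)$ defines a coherent sheaf
with compact support on the total space of $L$. This space contracts to an
affine cone, as in Section~\ref{sect:main}, so the support is finite outside
the zero section. Hence $E$ is the direct sum of a sheaf on which $\alpha$ is
nilpotent and a sheaf with finite support. The first summand has trace zero by
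\eqref{eq:additive}. For the second, $\tau_p(\alpha)$ comes from $p$th
cohomology with finite support, which vanishes for $p<n$. Finally, by Serre
duality $H^{n,n}(X,L)$ is spanned by weighted points, and these are traces by
Lemma~\ref{lma:PL}.
\end{proof}

By \eqref{eq:N}, this determines $N^n$ in two more cases. If $X$ is Fano, then
\[
N^n=\bigoplus_{p<n}H^{n-p}(X,\Lambda^pT_X).
\]
If $K_X$ is trivial, then $HH^n(X)\cong\bigoplus_qH^{q,q}(X)$, and $N^n$
consists of the classes that are orthogonal to all algebraic cycles. Over
$\Qb$, the kernel in degree $n$ is thus zero when $K_X$ is ample, as large as
the structure sheaves of points allow when $K_X$ is negative, and predicted by
the Hodge conjecture when $K_X$ is trivial.

One may ask whether Theorem~\ref{thm:main} holds when $L$ is only semiample
and big. It does not.

\begin{ex}
Let $W$ be a projective manifold over $\Qb$ with a class $\gamma\in H^{1,1}(W)$
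that is not a complex linear combination of divisor classes. For instance,
take a product of two non-isogenous elliptic curves. Let $M$ be ample on $W$,
let $\pi:X=\mathbb P(\Ok_W\oplus M)\to W$ be the bundle of one-dimensional
quotients, and let $L=\Ok_X(1)$. Then $L$ is semiample and big. The summand
$\Ok_W$ gives a section $\sigma$ of $L$, and the quotient $\Ok_W$ gives a copy
of $W$ in $X$ on which $\sigma$ trivializes $L$.

If $\sigma\pi^*\gamma\in H^{1,1}(X,L)$ were the class of a weighted cycle, it
would be of the form $\tau_1(\alpha)$ by Lemma~\ref{lma:PL}. Restricting to $W$
and using Proposition~\ref{prop:nonample}, we would find that $\gamma$ is a
linear combination of divisor classes, which is a contradiction.
\end{ex}

A description of the classes of weighted cycles for an arbitrary line bundle
$L$ must therefore involve the algebraic cycles on the subvarieties where $L$
is trivial. We do not have such a description.

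\end{document}
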